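# Anomalous Scaling of a Passive Scalar in a Compressible Flow with Finite Correlation Time: Two-Loop Exponents and an All-Order Correction to the Rapid-Change Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalization group is used to study a tracer and a density advected by a compressible Gaussian velocity with energy spectrum $\propto k^{1-\varepsilon}$ and correlation time $\propto k^{-2+\eta}$. The anomalous exponents of all orders, including the anisotropic ones, are found to second order in $\varepsilon$ and $\eta$. The result covers any compressibility and all three anomalous regimes; the second order was previously known only for solenoidal or white-in-time flows. In the regime with finite correlation time, which at first order cannot be distinguished from the rapid-change model, the exponents acquire a nontrivial dependence on $\varepsilon/\eta$. Near the boundary $\varepsilon=2\eta$ of this regime, the leading correction to every exponent is obtained without expanding in $\varepsilon-\eta$. It is equivalent to an explicit increase of the compressibility, proportional to $(\varepsilon-2\eta)|\ln(\varepsilon-2\eta)|$.

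## I. Introduction

Passive advection by a random flow is one of the few problems of turbulence in which anomalous exponents can be calculated from the equations of motion. In Kraichnan's rapid-change model [1] they were first obtained from zero modes [2]. The renormalization group (RG) and the operator product expansion (OPE) then extended the calculation to third order in the roughness exponent [3].

That model is solenoidal and has no memory. Antonov [4] removed both restrictions and found three anomalous regimes: a rapid-change one (fixed point FPII), a frozen one (FPIV), and one with finite correlation time (FPV). He calculated their exponents to first order. At this order FPII and FPV give identical results, so the effect of a finite correlation time could not be seen.

Second-order exponents were later found in two limits: compressible white-in-time flows [5,6] and solenoidal flows with finite correlation time [7]. For the full model, two-loop calculations have dealt with the fixed points [8,9]. The frozen, purely potential case with $\varepsilon=0$ has recently been treated rigorously [10]. To our knowledge, the exponents at FPIV and FPV have remained at first order.

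In this paper we obtain two results.

1. We find the complete second-order exponents of the full model, Eq. (5.1) for the tracer and Eq. (6.3) for the density. The results of Refs. [5–7] are limiting cases.
2. We find the leading deviation of FPV from FPII to all orders in the roughness exponent, Eq. (7.1).

The first calculation is short because all the RG functions can be extracted from a few one-point averages. The second uses an expansion in the correlation time, which Ref. [11] developed for a different, solenoidal ensemble. For smooth flows, the influence of time correlations on the effects of compressibility was studied in Refs. [12].

Section II describes the model. Section III reduces the problem to four coefficients, and Sec. IV calculates them. Sections V and VI give the exponents of the tracer and the density. Section VII derives the all-order correction, and Sec. VIII summarizes the results and their limits.

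## II. The model and its composite operators

The tracer $\Theta=(\mathbf{hx})+\theta$ and the density $\rho$, with $\langle\rho\rangle=1$, obey

$$\partial_t\Theta+(\mathbf v\boldsymbol\partial)\Theta=\nu_0\partial^2\Theta,\qquad \partial_t\rho+\boldsymbol\partial(\mathbf v\rho)=\nu_0\partial^2\rho. \tag{2.1}$$

The Gaussian velocity in $d$ dimensions has the spectrum

$$\tfrac12 g_0\nu_0^2\,k^{2-d-\varepsilon}\,e^{-\omega_k|t|}\,\Pi_k,\qquad \omega_k=u_0\nu_0k^{2-\eta},\qquad (\Pi_k)_{ij}=\delta_{ij}+(\alpha-1)\frac{k_ik_j}{k^2}, \tag{2.2}$$

for $k>m$. The flow is solenoidal for $\alpha=0$ and potential for $\alpha\to\infty$. We write

$$\beta=\alpha-1,\qquad \tau=\operatorname{tr}\Pi_k=d-1+\alpha,\qquad \zeta=\varepsilon-\eta,\qquad \delta=\varepsilon-2\eta .$$

We use three results of Ref. [4].

(i) The model is logarithmic at $\varepsilon=\eta=0$. It is multiplicatively renormalizable with two constants, one for the diffusivity and one for the advection vertex.

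(ii) The powers $\rho^n$ renormalize multiplicatively. So do the operators

$$F[n,p]=|\mathbf G|^{n-p}P_p(\mathbf G),\qquad \mathbf G=\boldsymbol\partial\Theta,$$

where $P_p$ is a homogeneous harmonic polynomial of degree $p\le n$ and $n-p$ is even. These are the basis operators of Ref. [4]. They involve $\mathbf h$ and $\boldsymbol\partial\theta$ only through $\mathbf G$, since a linear function can be moved freely between $\theta$ and $(\mathbf{hx})$.

(iii) Their dimensions $\Delta[n,p]$ determine the structure functions in the inertial range:

$$S_n(\mathbf r)\simeq(hr)^n\sum_{j\le n}\sum_p C_{jp}\,(mr)^{\Delta[j,p]}. \tag{2.3}$$

## III. RG functions from one-point averages

### A. The renormalization scheme

Set $|\mathbf h|=1$. Let $\tilde\rho$ be the stationary solution, with unit mean, of the adjoint equation $-\partial_t\tilde\rho-\boldsymbol\partial(\mathbf v\tilde\rho)=\nu_0\partial^2\tilde\rho$. Define

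$$D=\langle\tilde\rho\,G^2\rangle,\qquad M=\langle\tilde\rho\,(\mathbf{hG})\rangle,\qquad \langle F[n,p](\mathbf G)\rangle=Z[n,p]\,F[n,p](\mathbf h). \tag{3.1}$$

Isotropy makes $Z[n,p]$ a number.

The meaning of $D$ and $M$ follows from the usual homogenization argument [13]. Add a weak uniform drift $\mathbf U$ and apply the advection–diffusion operator to a slowly varying function $f(\Theta)$. The result is $f'(\mathbf{UG})-\nu_0f''G^2$. Averaging it with $\tilde\rho$ gives the effective drift $M\mathbf U$ and the effective diffusivity $\nu_0D$.

These are the zero-momentum values of the two functions that need renormalization. We may therefore define the charges at the scale $m$ by

$$\lambda=\tfrac12g_0C_d\,m^{-\varepsilon}M^2/D^2,\qquad u=u_0m^{-\eta}/D,\qquad w\equiv1+u,$$

where $(2\pi)^dC_d$ is the area of the unit sphere. Let $\gamma(X)=-m\partial_m\ln X$ at fixed bare parameters, and put $\gamma_1=\gamma(D)$, $\gamma_2=\gamma(M)$. Then

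$$m\partial_m\lambda=\lambda(-\varepsilon+2\gamma_1-2\gamma_2),\qquad m\partial_mu=u(-\eta+\gamma_1). \tag{3.2}$$

At a fixed point $\langle F[n,p]\rangle\propto m^{\Delta[n,p]}$, so $\Delta[n,p]=-\gamma^*(Z[n,p])$. For related schemes, see Ref. [14].

For each of these averages $X$, the derivative of the one-loop term is its integrand at $k=m$. It has the form $\lambda x_1(u)$ and does not contain $\varepsilon$ or $\eta$ explicitly. By (i) and (ii), $\gamma(X)$ is finite at $\varepsilon=\eta=0$ when expressed through $\lambda$ and $u$. Its $\lambda^2$ coefficient can therefore be evaluated at that point, with an ultraviolet cutoff $\Lambda$, at the cost of a third-order error (cf. Ref. [7]).

The two-loop term of $X$ is then $\lambda^2\iint(dk/k)(dq/q)\,\bar f(k/q)$, where the bar denotes the angular average. Applying $-m\partial_m$ to the integral gives $\langle\!\langle f\rangle\!\rangle+[\bar f(0)+\bar f(\infty)]\ln(\Lambda/m)$, where

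$$\langle\!\langle f\rangle\!\rangle=\int_0^1\frac{dx}{x}\,[\bar f(x)-\bar f(0)]+\int_1^\infty\frac{dx}{x}\,[\bar f(x)-\bar f(\infty)].$$

All other second-order terms of $\gamma(X)$ come from products of one-loop integrals and are pure multiples of $\ln(\Lambda/m)$. Since $\gamma(X)$ is finite, the logarithms cancel, leaving

$$\gamma(X)=\lambda x_1(u)+\lambda^2\langle\!\langle f\rangle\!\rangle+\dots \tag{3.3}$$

We call $\langle\!\langle f\rangle\!\rangle$ the two-loop coefficient of $X$. Products of one-loop integrals do not contribute to it.

### B. Reduction to four coefficients

Write $\mathbf G=\mathbf h+\mathbf b$ and expand $F[n,p]$ in $\mathbf b$. At order $\lambda^2$ the fourth moment of $\mathbf b$ is a product of one-loop integrals, so only the second and third moments matter. By isotropy,

$$\langle(\mathbf b\boldsymbol\xi)^2\rangle=a_1h^2\xi^2+a_2(\mathbf h\boldsymbol\xi)^2,\qquad \tfrac16\langle(\mathbf b\boldsymbol\xi)^3\rangle=c_1h^2\xi^2(\mathbf h\boldsymbol\xi)+c_2(\mathbf h\boldsymbol\xi)^3 .$$

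Their contribution to $Z[n,p]$ is $\frac12(a_1\kappa_2+a_2\kappa_1)+(n-2)(c_1\kappa_2+c_2\kappa_1)$, where

$$\kappa_1=n(n-1),\qquad \kappa_2=(n-p)(n+p+d-2).$$

The constants are fixed by four contractions, in which the derivatives act on $\mathbf h$:

$$\begin{aligned}
\tfrac1{2d}\partial^2\langle b^2\rangle&=da_1+a_2, & \tfrac1{2d}\partial_i\partial_j\langle b_ib_j\rangle&=a_1+\tfrac{d+1}2a_2,\\
\tfrac16\partial_i\partial_j\partial_l\langle b_ib_jb_l\rangle&=d(d+2)[2c_1+(d+1)c_2], & \tfrac14\partial_i\partial^2\langle b^2b_i\rangle&=d(d+2)[(d+2)c_1+3c_2].
\end{aligned}$$

Denote their two-loop coefficients by $S,S'$ (first line) and $I_1,I_2$ (second line). The one-loop coefficients of the first two are $\tau/dw$ and $\alpha/dw$, as shown in Sec. IV. Put $E=S'-\alpha S/\tau$. Solving the linear equations gives

$$\gamma(Z[n,p])=K[n,p]\,\gamma(Z[2,0])+\lambda^2V[n,p], \tag{3.4}$$

$$K[n,p]=\frac{(d+1+\alpha)\kappa_2+2\beta\kappa_1}{2(d+2)\tau}, \tag{3.5}$$

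$$V[n,p]=\frac{E\,(d\kappa_1-\kappa_2)}{(d-1)(d+2)}+(n-2)\,\frac{I_1[(d+2)\kappa_1-3\kappa_2]+I_2[(d+1)\kappa_2-2\kappa_1]}{d(d-1)(d+2)(d+4)}. \tag{3.6}$$

Finally, Eq. (3.1) implies the identity $D=Z[2,0]+2(M-1)+\langle(\tilde\rho-1)b^2\rangle$. The last term starts at two loops; call its coefficient $T$. Then

$$\gamma_1-2\gamma_2=\gamma(Z[2,0])+\lambda^2T=\frac{\lambda\tau}{dw}+\lambda^2(S+T). \tag{3.7}$$

At FPII and FPV the left-hand side equals $\zeta$ exactly. The tracer exponents there require only $E$, $I_1$, $I_2$ and $T$.

## IV. Calculation of the two-loop coefficients

### A. Integration rules

Set $\nu_0=1$. In the iterative solution, each velocity mode acts on the preceding term as

$$\mathbf G\to-i\boldsymbol\kappa\,r_\kappa(\mathbf{vG}),\qquad \rho\to-ir_\kappa(\boldsymbol\kappa\mathbf v)\rho,\qquad \tilde\rho\to i r^*_\kappa(\boldsymbol\kappa\mathbf v)\tilde\rho. \tag{4.1}$$

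Here $r_\kappa=1/(\kappa^2-i\omega)$, and $\boldsymbol\kappa,\omega$ are the resulting wave vector and frequency. Terms with $\boldsymbol\kappa\equiv0$ are absent because the means of the three fields are fixed.

Each velocity pairing gives $\lambda\int(dk/k)\,k^2\Pi_k$, averaged over directions and over a Lorentzian frequency distribution of width $uk^2$. For a function $f(-i\omega)$ that is bounded and analytic in the right half-plane, the residue theorem gives

$$\langle f\rangle_\omega=f(uk^2),\qquad \langle r_k^*f\rangle_\omega=\frac{\mathcal M_A\{Af((A-1)k^2)\}}{wk^2},\qquad \mathcal M_Af\equiv\frac{f|_{A=w}-uf|_{A=2}}{1-u}. \tag{4.2}$$

Note that $\mathcal M_A\{(A-2)f\}=-f|_{A=w}$. The one-loop integrand of $\langle b_ib_j\rangle$ is thus $k_ik_j(\mathbf h\Pi_k\mathbf h)/wk^2$, which gives the coefficients used in Sec. III. The one-loop coefficients of $M$ and $\langle\rho^2\rangle$ are $-\alpha/dw^2$ and $\alpha/w$.

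For two momenta, let $\mathbf s=\mathbf k+\mathbf q$ and $y=(\mathbf{kq})=kqz$, and define

$$\varphi=1-z^2,\qquad \psi=\varphi+\alpha z^2,\qquad \psi_2=\varphi+\alpha^2z^2,\qquad \chi=\alpha^2-\beta^2\varphi .$$

Then $\bar\psi=\tau/d$, and the contractions we need are

$$\begin{gathered}
\Pi_k\mathbf k=\alpha\mathbf k,\qquad \mathbf k\Pi_q\mathbf k=k^2\psi,\qquad \mathbf q\Pi_k\Pi_q\mathbf k=\chi y,\qquad \mathbf s\Pi_k\mathbf s=\alpha s^2-\beta\varphi q^2,\\
(\mathbf s\Pi_k\mathbf q)(\mathbf s\Pi_q\mathbf k)=\alpha\psi ys^2+\varphi\psi_2k^2q^2,\qquad (\mathbf{sk})(\mathbf{sq})=ys^2+\varphi k^2q^2 .
\end{gathered}$$

Frequency averaging turns $r_s$ into $1/W$, where $W=Ak^2+Bq^2+2y$ and $A,B\in\{w,2\}$. For an even function $e(z)$, define

$$H[e]=\overline{e\,z\,\Phi},\qquad \Phi=\frac{\arcsin(z/\sqrt{AB})}{\sqrt{AB-z^2}},\qquad \ell=\tfrac12\ln\frac AB .$$

The odd part in $z$ of $\int_0^\infty dx/(Ax^2+2zx+B)$ is $-\Phi$. Partial fractions then give

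$$\Big\langle\!\!\Big\langle\frac{ey}{W}\Big\rangle\!\!\Big\rangle=-H[e],\qquad
\Big\langle\!\!\Big\langle\frac{eq^2}{W}\Big\rangle\!\!\Big\rangle=\frac{H[e]-\ell\bar e}{B},\qquad
\Big\langle\!\!\Big\langle\frac{yq^2}{k^2W}\Big\rangle\!\!\Big\rangle=\frac ABH[1]-\frac{2(H[z^2]-\ell/d)}{B^2}. \tag{4.3}$$

Averaging the power series of $z\Phi$ term by term yields

$$H[\varphi^j]=\frac{\overline{z^2\varphi^j}}{AB}\;{}_2F_1\Big(1,1;\frac d2+j+1;\frac1{AB}\Big). \tag{4.4}$$

For $j=0,1,2$ the average $\overline{z^2\varphi^j}$ equals $\frac1d$, $\frac{d-1}{d(d+2)}$ and $\frac{d^2-1}{d(d+2)(d+4)}$.

Let $H_0,H_1,H_2,H_3$ denote $H$ at $AB=1,\,w^2,\,2w,\,4$, and let $\Phi_0$ denote $\Phi$ at $AB=1$. Three combinations occur, all regular at $u=1$:

$$\begin{aligned}
H_a&=\mathcal M_AH|_{B=w}=\frac{H_1-uH_2}{1-u},\\
H_b&=\mathcal M_A\mathcal M_BH=\frac{H_1-2uH_2+u^2H_3}{(1-u)^2},\\
H_c&=\mathcal M_A\mathcal M_B\{BH\}=\frac{wH_1-u(w+2)H_2+2u^2H_3}{(1-u)^2}.
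\end{aligned}$$

We also need two integrals with $B=w$:

$$Y(e)=\langle\!\langle e\varphi\,k^2q^2/s^2W\rangle\!\rangle,\qquad Y'(e)=\langle\!\langle e\varphi\,q^4/s^2W\rangle\!\rangle .$$

Put $q=1$, $k=x$ and $\Xi=(A-w)^2+4u(A-1)z^2$. Then

$$\frac{x}{s^2W}=\frac{ax+c}{s^2}-\frac{Aax+wc}{W},\qquad a=\frac{w-A}{\Xi},\qquad c=-\frac{2z(A-1)}{\Xi}.$$

Integrating this identity gives $Y$. The relation $W-s^2=(A-1)k^2+uq^2$ then gives $Y'$:

$$\begin{aligned}
Y(e)&=\overline{e\varphi\,\Xi^{-1}\big[(A-w)\ell+(A+w-2)z\Phi_0-(2Aw-A-w)z\Phi\big]},\\
uY'(e)&=H_0[e\varphi]-\big(H[e\varphi]-\ell\,\overline{e\varphi}\big)/w-(A-1)Y(e).
\end{aligned} \tag{4.5}$$

### B. The second moment

Let $\mathbf b^{(j)}$ be the term of order $v^j$. Each of $\langle b^{(2)}_ib^{(2)}_j\rangle$ and $2\langle b^{(1)}_ib^{(3)}_j\rangle$ has two pairings. By Eq. (4.1), the integrand of their sum is $k^2q^2$ times

$$\begin{aligned}
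&(\mathbf h\Pi_k\mathbf h)|r_k|^2\big[s_is_j(\mathbf k\Pi_q\mathbf k)|r_s|^2-2k_ik_j(\mathbf s\Pi_q\mathbf k)r_sr_k\big]\\
&+(\mathbf h\Pi_k\mathbf q)\big[s_is_j(\mathbf k\Pi_q\mathbf h)|r_s|^2r_k^*r_q-2k_ik_j(\mathbf s\Pi_q\mathbf h)|r_k|^2r_sr_q\big].
\end{aligned}$$

We have $|r_s|^2=(r_s+r_s^*)/2s^2$. By reflecting the frequencies, and exchanging $\mathbf k\leftrightarrow\mathbf q$ in the third term, we may replace it by $r_s/s^2$. Applying Eq. (4.2) and contracting gives, with $B=w$,

$$dw^2S=\Big\langle\!\!\Big\langle\mathcal M_A\frac1W\Big\{\frac{\tau w}{A}\Big[(A-2)\psi q^2-\frac{2\alpha yq^2}{k^2}\Big]+(A-2)\chi y-2\alpha\psi q^2\Big\}\Big\rangle\!\!\Big\rangle,$$

$$dw^2E=\Big\langle\!\!\Big\langle\mathcal M_A\frac1W\Big\{\alpha(A-2)\Big(\psi-\frac\chi\tau\Big)y-2\alpha^2\Big(z^2-\frac\psi\tau\Big)q^2+\frac{\varphi q^2}{s^2}(A\psi_2k^2-\beta w\psi q^2)\Big\}\Big\rangle\!\!\Big\rangle .$$

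Now use Eq. (4.3), together with $\tau\psi-\chi=(d-1)\alpha-d\beta\varphi$ and $\tau z^2-\psi=dz^2-1$. The terms with $\ell$ from Eq. (4.3) cancel, and we obtain

$$dw^3S=H_1[w\chi-\tau\psi+2\alpha\tau z^2/w]-2\alpha H_a[\tau(w-z^2)+\psi], \tag{4.6}$$

$$dw^2E=\frac\alpha\tau H_1[(d-1)\alpha-d\beta\varphi]-\frac{2\alpha^2}{\tau w}H_a[dz^2-1]+\mathcal M_A\{AY(\psi_2)-\beta wY'(\psi)\}. \tag{4.7}$$

### C. The third moments

Only $\langle b^{(2)}b^{(1)}b^{(1)}\rangle$ contributes to $\frac16\langle(\mathbf b\boldsymbol\xi)^3\rangle$. The integrand is

$$k^2q^2\,(\mathbf s\boldsymbol\xi)(\mathbf k\boldsymbol\xi)(\mathbf q\boldsymbol\xi)\,(\mathbf h\Pi_k\mathbf h)(\mathbf h\Pi_q\mathbf k)\,r_s|r_k|^2r_q^*,$$

and $k^2q^2\langle r_s|r_k|^2r_q^*\rangle_\omega=\mathcal M_A\mathcal M_B\{B/W\}/w^2k^2$. The contractions defining $I_1$ and $I_2$ turn the tensor factor into, respectively,

$$2k^2\big[(2\alpha^2z^2+\psi^2)q^2+(\alpha^2+2\alpha\psi)y\big],$$

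$$(k^2+2y)(\alpha\tau+2\chi)y+(q^2+2y)(\tau+2\alpha)k^2\psi .$$

Since $\mathcal M_A\mathcal M_B\ell=0$, Eq. (4.3) gives

$$w^2I_1=2H_b[2\alpha^2z^2+\psi^2]-2H_c[\alpha^2+2\alpha\psi], \tag{4.8}$$

$$w^2I_2=H_b[2z^2(\alpha\tau+2\chi)+(\tau+2\alpha)\psi]-H_c[\alpha\tau+2\chi+2(\tau+2\alpha)\psi]. \tag{4.9}$$

In $\langle(\tilde\rho-1)b^2\rangle$, either $\tilde\rho$ or one factor $\mathbf b$ is of second order. The integrand is $2k^2q^2$ times

$$(\mathbf k\Pi_k\mathbf h)\,r_sr_k^2\big[y(\mathbf s\Pi_q\mathbf h)r_q-(\mathbf{sq})(\mathbf k\Pi_q\mathbf h)r_q^*\big]-\alpha y(\mathbf{sk})(\mathbf h\Pi_k\mathbf h)\,r_s|r_k|^2r_q .$$

Averaging over the frequencies and the direction of $\mathbf h$ gives

$$\frac{dw^3T}{2\alpha}=\Big\langle\!\!\Big\langle\frac{\psi y+\alpha z^2q^2}{W}\Big|_{A=B=w}-\mathcal M_B\frac{B\psi(y+q^2)}{W}\Big|_{A=w}-\tau w\,\mathcal M_A\frac{y+z^2q^2}{W}\Big|_{B=w}\Big\rangle\!\!\Big\rangle .$$

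The logarithms cancel again, so that

$$dw^3T=2\alpha\big\{H_a[\tau(w-z^2)+\psi]-H_1[2\psi-\alpha z^2/w]\big\}. \tag{4.10}$$

As a check, $S+T$ is the two-loop part of $\gamma_1-2\gamma_2$. Its diagrams contain a single scalar line, so it can involve only $H_1$. The terms with $H_a$ do cancel between Eqs. (4.6) and (4.10).

## V. Fixed points and critical dimensions

### A. The general expression

Put $\zeta_*=\gamma_1^*-2\gamma_2^*$. Equations (3.4) and (3.7) give our first main result:

$$\boxed{\;\Delta[n,p]=-K[n,p]\,\zeta_*+\lambda_*^2\big\{K[n,p]\,T-V[n,p]\big\}+O(\varepsilon^3)\;} \tag{5.1}$$

Here $d\ge2$ and $\eta=O(\varepsilon)$. The coefficients are given by Eqs. (3.5), (3.6) and (4.7)–(4.10). The first term contains the one-loop result of Ref. [4]. Since $K$ does not depend on $u$, the charges are needed only to leading order.

At FPV both right-hand sides of Eq. (3.2) vanish with finite charges. Hence $\gamma_1^*=\eta$ and $\gamma_2^*=-\delta/2$ exactly, and the one-loop coefficients give

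$$\text{FPV:}\qquad \zeta_*=\zeta,\qquad w_*=\frac{2\alpha\zeta}{\tau\delta},\qquad \lambda_*=\frac{dw_*\zeta}{\tau}. \tag{5.2}$$

This regime occupies the wedge $\delta>0$, $w_*>1$. The point FPII is the limit $w_*\to\infty$.

### B. The frozen regime

For $u=0$ and $d>2$, all the functionals $H$ that survive reduce to $H_0$, with

$$H_0[1]=\frac1{d-2},\qquad H_0[\varphi]=\frac{d-1}{d^2},\qquad H_0[\varphi^2]=\frac{d^2-1}{d(d+2)^2}.$$

Direct integration gives $Y(e)=\frac12(\bar e+H_0[e])$ and $Y'(e)=H_0[e\varphi+e/2]+\overline{e(z^2-1/2)}$. Therefore

$$\begin{aligned}
T&=\frac{2\alpha(d-1)(\tau-1)}{d^3},\qquad S+T=\frac{(d-1)[4\alpha-d(d-2)]}{d^3(d-2)},\\
E&=\frac{d-1}{d}\Big\{\frac{\alpha[d^2+d-4+(d-4)\alpha]}{2\tau d(d-2)}+\frac{\beta[(d^2-d-4)\alpha-(d+1)(3d+4)]}{d^2(d+2)^2}\Big\},\\
I_1&=2\beta^2H_0[\varphi^2]-4\alpha^2H_0[\varphi],\\
I_2&=4\beta^2H_0[\varphi^2]-[(\alpha+1)(\tau+2\alpha)+2\beta^2]H_0[\varphi].
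\end{aligned} \tag{5.3}$$

At FPIV the only fixed-point condition is $\gamma_1^*-\gamma_2^*=\varepsilon/2$, so we also need the two-loop coefficient $N$ of $M$. Apart from a common factor $\alpha/d$, the terms $\tilde\rho^{(2)}b^{(2)}$, $\tilde\rho^{(1)}b^{(3)}$ and $\tilde\rho^{(3)}b^{(1)}$ have the integrands

$$\frac{\psi q^2+\alpha y}{s^2}-\frac{\varphi q^4}{s^4},\qquad \frac{(k^2\psi+\alpha y)(q^2+y)}{k^2s^2},\qquad \frac{q^2(k^2\psi+\alpha y)+\alpha y(k^2+y)}{k^2s^2}.$$

By Eq. (4.3),

$$N=\frac\alpha d\big\{2H_0[\varphi]-Y'(1)\big\}=\frac{\alpha(d-1)(d^2-2d-4)}{2d^3(d-2)}.$$

We solve $\lambda(d-1)/d+\lambda^2(S+T+N)=\varepsilon/2$ and substitute into Eq. (3.7). With $\hat\varepsilon=\varepsilon/2(d-1)$, this gives $w_*=1$, $\lambda_*=d\hat\varepsilon+O(\varepsilon^2)$ and

$$\text{FPIV:}\qquad \zeta_*=\tau\hat\varepsilon-\alpha\hat\varepsilon^2\Big[\beta+\frac{(d-1-\alpha)(d^2-2d-4)}{2d(d-2)}\Big]. \tag{5.4}$$

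For example, $\Delta[2,0]=-(2+\alpha)\varepsilon/4+5\alpha^2\varepsilon^2/32$ in three dimensions. The pole at $d=2$ reflects the short-range random drift that becomes marginal there in a frozen medium [15].

### C. Comparison with known limits

For $u\to\infty$ we have $w^2T\to0$, $dw^2E\to-\beta H_0[\psi\varphi]$, $H_b\to H_3$ and $H_c\to2H_3$. Equation (5.1) then reproduces Eq. (27) of Ref. [6] for all $\alpha$, $d$, $n$ and $p$.

For $\alpha=0$ we have $T=0$, and $u$ labels a line of fixed points. We recover Eqs. (4.1) and (4.2) of Ref. [7], whose coefficients are

$$(2\mathcal A,\;6\mathcal B,\;9\mathcal C)=-\frac{d(d+2)w^2}{d-1}\,(dE,\;I_1,\;I_2).$$

In this comparison the logarithm in their integral $\mathcal J$ carries the factor $z^2(1-z^2)^{1/2}$, as their expansion (4.5a) requires.

For $u=0$, our $\gamma_1$ and $\gamma_2$ agree with the general Eqs. (37)–(43) of Ref. [8]. The special forms (65) and (66) printed there omit the first terms of their Eqs. (42) and (43).

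### D. Effects of the finite correlation time

By Eqs. (2.3) and (5.1), the exponent of $S_2$ at FPV is $2-\zeta+\lambda_*^2T$. We show that $T>0$.

The function $z\Phi$ is nonnegative and decreases with $A$. For $e\ge0$ it follows that

$$H_a[e]-H_1[e]=u\,\frac{H_1[e]-H_2[e]}{2-w}\ge0 .$$

Equation (4.10) then gives, for all $d\ge2$, $\alpha>0$ and finite $u$,

$$dw^3T\ge2\alpha H_1\big[(\tau-1)\varphi+u(\tau-\alpha z^2/w)\big]>0. \tag{5.5}$$

Thus the relation $\Delta[2,0]=-\zeta$, which is exact at FPII, fails throughout FPV. The two regimes have different exponents.

Next consider large $w$. At $A=2$, Eq. (4.5) gives, up to $O(1/w)$,

$$Y(e)=\overline{e\varphi}\,\frac{\ln w}{2w},\qquad wY'(e)=H_0[e\varphi]-\overline{e\varphi}\,\frac{\ln w}{w}.$$

No other term of Eq. (5.1) contains a logarithm. Using $\overline{\varphi(\psi_2+\beta\psi)}=\alpha(d-1)(d+2\alpha)/d(d+2)$ and Eq. (5.2), we find for $\delta\ll\zeta$

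$$\Delta[n,p]\big|_{\rm FPV}-\Delta[n,p]\big|_{\rm FPII}=-\frac{(d+2\alpha)(d\kappa_1-\kappa_2)}{2\tau(d+2)^2}\;\zeta\delta\ln\frac\zeta\delta+O(\zeta\delta). \tag{5.6}$$

Here $d\kappa_1-\kappa_2=(d-1)n(n-2)+p(p+d-2)$, which is positive for $n\ge3$ and grows with $p$. A short correlation time therefore enhances intermittency for every $n\ge3$ and $d\ge2$. It also narrows the gaps in the hierarchy of anisotropic exponents. In a solenoidal flow the logarithm is absent, and the sign of the effect depends on $n$ and $d$ [7].

## VI. The density field

Let $\Delta_n^\rho=-\gamma^*(\langle\rho^n\rangle)$; the dimension called $\Delta_n$ in Ref. [4] is $\Delta_n^\rho-n$. With $1/\Lambda$ now denoting the diffusive scale,

$$\langle\rho^j(\mathbf r)\rho^l(0)\rangle\propto(\Lambda r)^{-\Delta_j^\rho-\Delta_l^\rho}(mr)^{\Delta_{j+l}^\rho}.$$

The pairings are those of Sec. IV, with the second rule in Eq. (4.1). The two-loop integrand of $\langle(\rho-1)^2\rangle$ is $k^2q^2$ times

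$$\alpha k^2|r_k|^2\big[(\mathbf s\Pi_q\mathbf s)|r_s|^2-2(\mathbf s\Pi_q\mathbf k)r_sr_k\big]+\alpha^2(\mathbf{sk})\big[(\mathbf{sq})|r_s|^2r_k^*r_q-2y|r_k|^2r_sr_q\big].$$

After frequency averaging, its coefficient $S_\rho$ is given by

$$\frac{w^2S_\rho}{\alpha}=\Big\langle\!\!\Big\langle\mathcal M_A\frac1W\Big\{wq^2\Big[\alpha-\frac{2\psi}{A}-\frac{2\alpha y}{Ak^2}\Big]+\alpha[(A-2)y-2z^2q^2]+(\alpha A-\beta w)\frac{\varphi k^2q^2}{s^2}\Big\}\Big\rangle\!\!\Big\rangle,$$

and Eq. (4.3) reduces this to

$$\frac{w^2S_\rho}{\alpha}=H_1\Big[\alpha+\frac{2\alpha z^2}{w^2}-\frac\psi w\Big]-H_a[\alpha+\psi]+\mathcal M_A\Big\{(\alpha A-\beta w)Y(1)-\frac{d-1}{d}\beta\ell\Big\}. \tag{6.1}$$

The integrand of $\frac16\langle(\rho-1)^3\rangle$ is $\alpha^2k^4q^2(\mathbf{sq})\,r_s|r_k|^2r_q^*$. Its coefficient is

$$I_\rho=\alpha^2\big(H_b[1]-H_c[1]\big)/w^2. \tag{6.2}$$

We expand $\rho^n$ binomially and eliminate $\lambda/w$ from the one-loop term by Eq. (3.7). This gives

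$$\boxed{\;\Delta_n^\rho=-\frac{n(n-1)}2\Big\{\frac{\alpha d}{\tau}\big[\zeta_*-\lambda_*^2(S+T)\big]+\lambda_*^2\big[S_\rho+2(n-2)I_\rho\big]\Big\}+O(\varepsilon^3)\;} \tag{6.3}$$

with the fixed points (5.2) and (5.4). The result passes three checks.

* For $u\to\infty$, $w^2S_\rho\to-\alpha\beta(d-1)/d^2$ and $w^2I_\rho\to-\alpha^2H_3[1]$. This reproduces Eq. (31) of Ref. [6].
* For $u=0$, $I_\rho=0$ and $S_\rho=\alpha(d-1)(d^2-4d+8)/2d^2(d-2)$. There is no $\alpha^2$ term, as required by the exact lognormality of the Gibbs density in a frozen potential flow.
* For $d=1$ the tracer gradient is itself a density. Setting $z^2=1$ indeed gives $S_\rho=S$ and $I_\rho=I_1/6$ for every $u$.

## VII. The vicinity of the rapid-change regime to all orders

We now fix $d\ge2$, $\alpha>0$ and $0<\zeta<1$, and let $\delta\to+0$. Let $\Delta$ be any of the tracer or density exponents, and let $\Delta^{\rm rc}(\zeta,\alpha)$ be its exact value in the rapid-change model. Our second main result is

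$$\boxed{\;\Delta=\Delta^{\rm rc}(\zeta,\alpha_{\rm eff})+O(\delta),\qquad \alpha_{\rm eff}=\alpha+\frac{(d+2\alpha)(d-1+\alpha+\zeta)}{(d+2)(2-\zeta)}\;\delta\ln\frac1\delta\;} \tag{7.1}$$

The derivation is an asymptotic expansion in the correlation time. Discarded terms are estimated by power counting, not by rigorous bounds.

**The correction to the evolution operator.** In a white-in-time flow, equal-time correlation functions evolve under a linear operator $L$. Add a velocity mode of frequency $\omega_q$, slower than the modes included in $L$, and let $X$ be the first-order operator by which it advects the points. The second cumulant adds to $L$ the term

$$\int_0^\infty dt\,e^{-\omega_qt}\langle Xe^{Lt}Xe^{-Lt}\rangle=\frac{\langle X^2\rangle}{\omega_q}+\frac{[L,\langle X^2\rangle]}{2\omega_q^2}-\frac{\langle[X,[X,L]]\rangle}{2\omega_q^2}+\dots \tag{7.2}$$

The first term is the rapid-change contribution of the mode. The second is an infinitesimal similarity transformation and does not change the exponents. The third is *minus* the mean change of $L$ under the random change of coordinates generated by $\mathbf v_q/\omega_q$.

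The gradient $\Gamma_{ij}=\partial_jv_i/\omega_q$ of this displacement has, per unit interval of $\ln q$,

$$\langle\operatorname{tr}\Gamma\Gamma^T\rangle=\tau\sigma^2,\qquad \langle\operatorname{tr}\Gamma^2\rangle=\langle(\operatorname{tr}\Gamma)^2\rangle=\alpha\sigma^2,\qquad \sigma^2=\lambda/u^2 .$$

**The small parameter.** Apply Eq. (7.2) to a uniform drift, $L=(\mathbf U\boldsymbol\partial)$. The third term is then $-\langle\Gamma^2\rangle_{ik}U_k\partial_i$. Hence $\gamma_2=-\alpha\sigma^2/d$ to first order in $\sigma^2$, for any $\zeta$. Since $\gamma_2^*=-\delta/2$ exactly,

$$\sigma^2\simeq d\delta/2\alpha .$$

The ratio $\lambda/u$ tends to its exact rapid-change value $d\zeta/\tau$, so $u\propto1/\delta$.

**The logarithmic range.** Points at separations of order $1/k$ evolve at the rate $\omega_k/u$. The expansion (7.2) therefore applies to modes with $q\gg q_*=ku^{-1/(2-\eta)}$. Modes with $q\ll k$ are linear in space, up to relative corrections $(q/k)^2$.

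In the range $q_*\ll q\ll k$, every interval of $\ln q$ contributes equally. To logarithmic accuracy, the total variance is

$$\sigma^2\ln\frac{k}{q_*}=\frac{d\,\delta\ln(1/\delta)}{2\alpha(2-\zeta)}. \tag{7.3}$$

The two ends of the range contribute $O(\sigma^2)$. So do the remaining effects:

* Modes with $q\ll q_*$ act as a quasistatic strain. Their effect is at most of order $\sigma^2(q/q_*)^{2-\eta}$, which is summable over $\ln q$.
* Sweeping by a mode $q$ changes the correlation time of the mode $k$ by a relative amount $\sigma^2(q/k)^{2-\varepsilon}$. This is summable for $\varepsilon<2$, which is why we require $\zeta<1$.
* Modes with $q\gg k$ renormalize $M$. This shifts the roughness exponent from $\zeta$ to $\zeta-\delta$.

**The change in compressibility.** The operator $L$ is determined by the eddy diffusivity, which is proportional to

$$r^\zeta(a\delta_{ij}+c\,n_in_j),\qquad a=\tau+\zeta,\qquad c=\zeta\beta,\qquad \mathbf n=\mathbf r/r .$$

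The linear map $J=e^\Gamma$ turns it into

$$r^\zeta\big[aR^\zeta(JJ^T)_{ij}+cR^{\zeta-2}n_in_j\big],\qquad R=|J^{-1}\mathbf n| .$$

Other second-order terms in the Jacobian average to a multiple of the unit matrix and affect only the overall amplitude. After isotropic averaging, the eddy diffusivity is again of the rapid-change form with the same $\zeta$. Only the ratio $c/a$ matters for the exponents.

Define

$$\mu_1=\frac{\tau+\alpha}{d},\qquad \mu_2=\frac{\tau+2\alpha}{d(d+2)},\qquad \mu_3=\frac{d+2\alpha}{d(d+2)},$$

so that $\mu_1-2\mu_2=(d-1)\mu_3$. To second order in $\Gamma$, and per unit variance,

$$\langle JJ^T\rangle-1=\mu_1,\qquad \langle R^s\rangle-1=\tfrac12s\mu_1+\tfrac12s(s-2)\mu_2,$$

$$\langle(\mathbf n\Gamma\mathbf n)(\Gamma+\Gamma^T)_{ij}\rangle=2(\mu_2-\mu_3)\delta_{ij}+2\mu_3n_in_j .$$

The ratio $c/a$ therefore changes by

$$\frac ca(-2\mu_1+4\mu_2-2\zeta\mu_3)-2\zeta\mu_3=-\frac{2\zeta\alpha(d+\zeta)\mu_3}{a}.$$

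Since $\partial_\alpha(c/a)=\zeta(d+\zeta)/a^2$, this equals a shift of $\alpha$ by $-2\alpha a\mu_3$. Reversing the sign, as Eq. (7.2) requires, and multiplying by the variance (7.3) gives Eq. (7.1).

**Consequences.** At small $\zeta$ we have $\partial_\alpha\Delta^{\rm rc}[n,p]=-\zeta(d\kappa_1-\kappa_2)/(d+2)\tau^2$. Equation (7.1) then reproduces Eq. (5.6), which was obtained independently from the two-loop integrals.

For the density pair correlator, the rapid-change exponent is known exactly [5]. Equation (7.1) gives the explicit result

$$\Delta_2^\rho=-\frac{\zeta(d+\zeta)\alpha}{\tau+\alpha\zeta}-\frac{\zeta(d+\zeta)(d-1)(d+2\alpha)(\tau+\zeta)}{(d+2)(2-\zeta)(\tau+\alpha\zeta)^2}\;\delta\ln\frac1\delta+O(\delta). \tag{7.4}$$

A short correlation time thus strengthens clustering for all $0<\zeta<1$, and the exponent leaves its rapid-change value with infinite slope.

## VIII. Conclusion

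We have calculated the anomalous exponents of a tracer and a density in the compressible Gaussian flow with finite correlation time to second order in $\varepsilon$ and $\eta$. Equations (5.1) and (6.3) cover all three anomalous regimes and connect the previously known white-in-time and solenoidal limits.

The first-order coincidence of the exponents at FPII and FPV does not persist. They differ already for the second-order structure function, by a term of definite sign. Near the boundary between the two regimes, the leading difference is a logarithmically enhanced increase of the effective compressibility, given by Eq. (7.1) to all orders in $\zeta$.

These are asymptotic results within the RG framework. The frozen-regime formulas require $d>2$. Equation (7.1) requires $\varepsilon<2$, so it does not reach the Kolmogorov values $\varepsilon=2\eta=8/3$, where sweeping by the largest eddies must be treated separately.

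## References

Equation numbers quoted from Refs. [6–8] refer to the arXiv versions.

[1] R. H. Kraichnan, Phys. Fluids **11**, 945 (1968).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov, and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

[3] L. Ts. Adzhemyan, N. V. Antonov, and A. N. Vasil'ev, Phys. Rev. E **58**, 1823 (1998); L. Ts. Adzhemyan *et al.*, Phys. Rev. E **64**, 056306 (2001).

[4] N. V. Antonov, Physica D **144**, 370 (2000); arXiv:chao-dyn/9907018.

[5] L. Ts. Adzhemyan and N. V. Antonov, Phys. Rev. E **58**, 7381 (1998).

[6] N. V. Antonov and J. Honkonen, Phys. Rev. E **63**, 036302 (2001); arXiv:nlin/0010029.

[7] L. Ts. Adzhemyan, N. V. Antonov, and J. Honkonen, Phys. Rev. E **66**, 036313 (2002); arXiv:nlin/0204044.

[8] M. Hnatič, E. Jurčišinová, M. Jurčišin, and M. Repašan, J. Phys. A **39**, 8007 (2006); arXiv:nlin/0604028.

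[9] M. Menkyna, Eur. Phys. J. B **93** (2020), doi:10.1140/epjb/e2020-100484-0.

[10] S. Armstrong, A. Bou-Rabee, and T. Kuusi, arXiv:2610.12335.

[11] M. Chertkov, G. Falkovich, and V. Lebedev, Phys. Rev. Lett. **76**, 3707 (1996).

[12] G. Boffetta, J. Davoudi, B. Eckhardt, and J. Schumacher, Phys. Rev. Lett. **93**, 134501 (2004); K. Gustavsson and B. Mehlig, arXiv:1307.3899.

[13] M. Vergassola and M. Avellaneda, Physica D **106**, 148 (1997).

[14] L. Ts. Adzhemyan and M. V. Kompaniets, Theor. Math. Phys. **169**, 1450 (2011).

[15] J. Honkonen and E. Karjalainen, J. Phys. A **21**, 4217 (1988); J.-P. Bouchaud and A. Georges, Phys. Rep. **195**, 127 (1990).
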